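# Berkovich spaces over excellent rings are excellent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the commutative algebra of Berkovich spaces whose base is a ring rather than a field. Over an excellent ring with the trivial norm or an adic norm, affinoid algebras of arbitrary polyradius are excellent, and so are the analytic local rings. The dimension and the characteristic of the base are unrestricted, and the same holds for quasi-excellence. We then show that an arbitrary excellent Banach ring cannot serve as a base: there is an excellent, strongly noetherian principal ideal domain whose Tate algebra is not excellent.

## Introduction

Ducros proved in [Du1, §2] that, over a complete non-archimedean field, affinoid algebras of arbitrary polyradius and the local rings of their spectra are excellent. Our subject is what becomes of this theorem when the ground field is replaced by a ring.

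For a non-archimedean Banach ring $\mathcal A$ and a polyradius $\mathbf r$, we write $\mathcal A\{T/\mathbf r\}$ for the ring of series $\sum a_IT^I$ with $\|a_I\|\mathbf r^I\to0$. Let $R$ be a noetherian ring with the trivial norm. An *$R$-affinoid algebra* is a quotient of some $R\{T/\mathbf r\}$.

Adic norms are covered by this definition, because the completion of $R$ along $(a_1,\dots,a_n)$ is $R\{X/\rho\}/(X_i-a_i)$ for any $\rho<1$. Complete Tate rings with ring of definition $R$ are $R$-affinoid as well.

### Algebraic properties of analytic rings over a base ring

◇ **Global and local excellence.**

**Theorem A.** *Let $R$ be a quasi-excellent ring, let $\mathcal A$ be an $R$-affinoid algebra, and let $\mathcal O_x$ be the analytic local ring at a point $x\in\mathcal M(\mathcal A)$.*

1. *The rings $\mathcal A$ and $\mathcal O_x$ are quasi-excellent, and in particular noetherian.*
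2. *The morphisms $\mathcal A[Y]\to\mathcal A\{Y/\boldsymbol\rho\}$ and $\mathcal A\to\mathcal O_x$ are regular.*
3. *If $R$ is excellent, so are $\mathcal A$ and $\mathcal O_x$.*

The hypothesis on $R$ cannot be weakened, since $R$ is itself $R$-affinoid.

◇ **Arbitrary Banach bases.** The natural common generalization of Theorem A and of Ducros's theorem would say that excellence passes from $\mathcal A$ to the rings $\mathcal A\{T/\mathbf r\}$ whenever these are noetherian. This is false.

**Theorem B.** *For every prime $p$ there is a Banach algebra $\mathcal A$ over $\mathbb F_p((\pi))$, with multiplicative norm, such that $\mathcal A$ is an excellent principal ideal domain, every $\mathcal A\{T/\mathbf r\}$ is noetherian, and the one-variable Tate algebra $\mathcal A\{T\}$ is not a G-ring.*

◇ **About the proofs.** Theorem A reduces to the quasi-excellence of the Novikov ring $\Lambda_R$, whose elements are series with coefficients in $R$ and real exponents. There are two obstacles. The ring $R$ need not have any useful derivations, and the unit ball of $\Lambda_R$ is not noetherian when the exponents are dense.

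For $R$ complete local, a Jacobian criterion is available (§2). In §3 we detect singular points modulo powers of a pseudo-uniformizer, by André–Quillen homology, and deduce that a limit of singular points is singular. In §4 a maximum principle shows that the singular loci over the completions of $R$ have no component lying over the generic point.

### Links with earlier work

◇ **What was known.** Over a field, excellence is due to Kiehl [Ki] for strictly affinoid algebras, and to Ducros in general. Poineau [Po, §9] proved the excellence of analytic local rings over $\mathbb Z$ and over certain other one-dimensional bases of characteristic zero. Wear [We] treated the extended Robba rings.

For bases of any dimension, the closest result is Gabber's theorem that adic completion preserves quasi-excellence and excellence [KS]. It covers Tate rings with a noetherian quasi-excellent ring of definition, which corresponds to radii that are powers of a single real number.

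◇ **What is new.** Theorem A removes this restriction on the radii and includes the local rings. It thus stands to Gabber's theorem as Ducros's theorem stands to Kiehl's. It contains Ducros's theorem for trivially or discretely valued fields $k$, and for their extensions $k_{\mathbf r}$. It does not reprove that theorem for fields such as $\mathbb C_p$. We know of no earlier example as in Theorem B.

◇ **What is borrowed.** The division lemma (1.2) is essentially Usher's [Us, §2]. The method of §2 in positive characteristic is that of Nagata and Kiehl. The plan of (3.5) and (4.2) follows the adic arguments of Brodmann–Rotthaus [BR], Rotthaus [Ro], Nishimura–Nishimura [NN] and Gabber. Those arguments rely on a noetherian special fibre with noetherian thickenings, and §§3–4 supply substitutes. The limit argument in (5.4) is of the kind studied by Marot [Mar]. The example of §6 deforms a classical non-excellent valuation ring of Schmidt's type.

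## 0. Reminders and notation

Complete local rings are noetherian. A prime is *singular* if the localization at it is not regular.

**(0.1) Regular morphisms** ([Mat, §32], [EGA, IV 6.12.4 and 7.8]). A morphism is *regular* if it is flat with geometrically regular fibres. Let $B\to C$ be faithfully flat. If $A\to C$ is regular, so is $A\to B$. If $B\to C$ is regular and $C$ is quasi-excellent, so is $B$.

A G-ring is quasi-excellent if every domain finite over it has a nonempty regular open set. Local G-rings are quasi-excellent. Quasi-excellent rings are Nagata, and the completed local rings of a normal one are domains.

**(0.2) Formal smoothness** ([EGA, $0_{\rm IV}$ 19.3.11, 19.7, 22.5.8]). A local morphism $A\to B$ of noetherian local rings is *formally smooth* if it is flat with geometrically regular closed fibre. Suppose this holds and $B$ is complete. Then every derivation $A\to B$ extends to $B$. If $A=S/J$ with $S$ noetherian local, then $B=S'/JS'$ with $S'$ complete local and formally smooth over $S$. If $A$ is quasi-excellent, then $A\to B$ is regular [An2].

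**(0.3) Uniformization.** Call a valuation ring *closed* if its fraction field is algebraically closed. Gabber's weak local uniformization theorem ([ILO, VII 1.1], [KS, §3]) and the valuative criterion give the following.

*For a quasi-excellent ring $E$ there are finitely many regular domains of finite type over $E$ such that every morphism from $E$ to a closed valuation ring factors through one of them.*

Consequently a closed valuation ring over $E$ is a filtered colimit of regular $E$-algebras of finite type.

**(0.4) André–Quillen homology** ([An1], [Av, §1]). We use the Jacobi–Zariski sequence for the groups $H_i(A,B,M)$, and their compatibility with filtered colimits and Tor-independent base change. If $B=A[X]/J$, then $H_1(A,B,M)\subset J/J^2\otimes M$.

For noetherian rings, $H_1(A,B,-)=0$ if and only if $A\to B$ is regular, and $H_2(A,B,-)=0$ if $A$ and $B$ are both regular. By (0.3), therefore,
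$$H_2(E,W,-)=0\quad\text{for $E$ regular quasi-excellent and $W$ a closed valuation ring over $E$.}$$

**(0.5) Two facts about fields.**

(a) Let $F/F_1$ be a finite extension in characteristic $p$. Let $(F_\alpha)$ be a downward directed family of subfields of $F_1$, with $[F_1:F_\alpha]<\infty$ and $\bigcap F_\alpha=F_1^p$. Then $\dim\Omega_{F/F_\alpha}=\dim\Omega_{F_1/F_\alpha}$ for some $\alpha$ ([Mat, §30], [Ki, Satz 2.4]).

(b) Let $k$ be complete, trivially or discretely valued, and let $\mathbf r$ be multiplicatively independent modulo $|k^\times|$. Let $k_{\mathbf r}$ be the completion of $k[T^{\pm1}]$ for the Gauss norm of polyradius $\mathbf r$. It is a field, and each of its finite extensions has an orthogonal basis. This is the generalized stability theorem ([Ku], [Te, §6.3], [Du2, 4.3.14]).

## 1. Novikov rings

### Lattices and reduction

**(1.1)** Fix a nonzero finitely generated subgroup $\Gamma\subset\mathbb R$, with a basis $\gamma_1,\dots,\gamma_s$ of positive numbers. For a noetherian ring $R$, let $\Lambda=\Lambda_R$ be the ring of series $\sum_{\gamma\in\Gamma}a_\gamma t^\gamma$, with $a_\gamma\in R$, that have finitely many terms below any bound.

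Let $v(f)$ be the least exponent of $f$. Put $\Lambda^\circ=\{v\ge0\}$, and write $\tilde f$ for the constant term of $f\in\Lambda^\circ$. With $\varpi=t^{\gamma_1+\dots+\gamma_s}$ and $\Gamma_+=\Gamma\cap\mathbb R_{\ge0}$, the ring $\Lambda^\circ$ is the $\varpi$-adic completion of $R[\Gamma_+]$.

The same construction is exact on $R$-modules. Hence $\Lambda_R$ is flat over $R$, and $\Lambda_{R'}=R'\otimes_R\Lambda_R$ when $R'$ is finite over $R$.

A *cone* is a submonoid $\sigma\subset\Gamma_+$ that contains the $\gamma_i$ and is generated by a basis of $\Gamma$. By Perron's algorithm (see [El]), $\Gamma_+$ is the filtered union of the cones. Each variable of the polynomial ring $R[\sigma]$ divides $\varpi$.

**(1.2) Lemma.** *Let $f_1,\dots,f_m\in(\Lambda^\circ)^n$, let $C_i\to R$ be ring morphisms, and put $E=\sum C_i\tilde f_i$. Every $f\in\Lambda^n$ can be written $\sum a_if_i+f'$, where $a_i\in\Lambda_{C_i}$, $v(a_i)\ge v(f)$, and $f'$ is zero or has leading coefficient outside $E$.*

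*Proof.* Choose $\varepsilon>0$ with $v(f_i-\tilde f_i)\ge\varepsilon$ for all $i$. While the leading coefficient lies in $E$, cancel it by subtracting some $t^\gamma\sum c_if_i$. A step with $\gamma\geq\delta$ changes no other term of exponent less than $\delta+\varepsilon$, and there are finitely many such terms. So the process stops or converges. □

**(1.3)** For a submodule $K\subset\Lambda^n$, put $K^\circ=K\cap(\Lambda^\circ)^n$ and let $\tilde K\subset R^n$ be its image. By (1.2), lifts of generators of $\tilde K$ generate $K^\circ$. Thus $\Lambda$ is noetherian.

A *lattice* in a finite $\Lambda$-module $M$ is a finite $\Lambda^\circ$-submodule $L$ that generates $M$. Its *reduction* is $\tilde L=L\otimes_{\Lambda^\circ}R$. Writing $L=(\Lambda^\circ)^n/K^\circ$ and applying (1.2) gives the following.

- Every nonzero $m\in M$ is $t^\gamma l$ with $l\in L$ and $\tilde l\ne0$. We put $v_L(m)=\gamma$. The resulting topology is complete and independent of $L$, and submodules are closed.
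- Lifts of generators of $\tilde L$ generate $L$. If $\tilde L$ is finite over a noetherian ring $C$ mapping to $R$, then $M$ is finite over $\Lambda_C$, and $L$ is a lattice over $\Lambda_C^\circ$ with the same reduction.
- For $M'\subset M$, the module $L\cap M'$ is a lattice whose reduction embeds in $\tilde L$. So $M$ has finite length if $\tilde L$ has.

**(1.4) Lemma.**

(i) *A three-term complex of finite free $\Lambda^\circ$-modules whose reduction is exact is itself exact, and its second map has $\varpi$-torsion-free cokernel.*

(ii) *If $R\to R'$ is a flat morphism of noetherian rings, then $\Lambda_R\to\Lambda_{R'}$ is flat. A lattice $L$ extends to a lattice $L\otimes\Lambda_{R'}^\circ$ with reduction $\tilde L\otimes R'$.*

(iii) *If $R$ is regular local, then $\Lambda_R$ is regular.*

*Proof.* (i) Call the maps $d_1,d_0$. Divide a vector $f$ over $\Lambda$ by the columns of $d_1$. The remainder satisfies $v(f')=v(d_0f')=v(d_0f)$, which gives both assertions.

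By (1.3), a lattice has a resolution by finite free modules that reduces to a resolution of $\tilde L$. If $R$ is local, the latter may be taken minimal, and this proves (iii). Applying (i) to the base change of the resolution proves (ii). □

### Points and their centres

**(1.5)** For a prime $\mathfrak q$ of $R$, put
$$M_{[\mathfrak q]}=M\otimes_{\Lambda_R}\Lambda_{\widehat{R_{\mathfrak q}}}.$$
For $M$ finite, put $\operatorname{sp}M=\operatorname{Supp}\tilde L=\{\mathfrak q:M_{[\mathfrak q]}\ne0\}$.

A *point* of a $\Lambda$-algebra $B$ is a morphism $x:B\to\Omega$ with $x(\Lambda^\circ)\subset W$ and $v(x(t^\gamma))=\gamma$. Here $\Omega$ is a complete algebraically closed field with a real valuation $v$ and valuation ring $W$. The *centre* $c(x)\subset R$ is the preimage of the maximal ideal of $W$. We freely enlarge $\Omega$.

An extension of $R\to W$ to $R'$ extends $x$ to $B\otimes\Lambda_{R'}$. In particular, $x$ extends canonically to $B_{[c(x)]}$.

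Suppose that $R\to R'$ is flat and that $\mathfrak q'\subset R'$ lies over $\mathfrak q\supset c(x)$. Then $x$ has an extension with centre contained in $\mathfrak q'$. Indeed, $W\otimes_{R_{\mathfrak q}}R'_{\mathfrak q'}$ is faithfully flat over $W$, so it maps to a valuation ring dominating $W$. One then passes to the rank one subquotient in which $\varpi$ is a nonzero non-unit.

A finite algebra $B$ has a lattice that is a subring, so it is a Banach ring. Its points represent $\mathcal M(B)$ and have centres in $\operatorname{sp}B$. They exist if $B\neq0$, and they compute the spectral radius [Be, 1.2.1, 1.3.1].

**(1.6) Lemma.** *Let $R$ be complete local and let $N$ be a domain finite over $\Lambda_R$.*

(i) *There is a lattice $L\subset N$ such that all associated primes of $\tilde L$ have the same dimension. If $R$ is regular and $P=\ker(\Lambda\to N)$, then $\operatorname{ht}P=\operatorname{ht}\tilde P$.*

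(ii) *Every generic point of $\operatorname{sp}N$ is the centre of a point of $N$. Such points, called* boundary points, *are injective.*

(iii) *If $v(x(g))\ge0$ at every boundary point $x$, then this holds at every point of $N$.*

(iv) *If $N$ is a field, then $\operatorname{sp}N$ is the closed point.*

*Proof.* (i) We may assume $R$ regular. Let $c=\operatorname{ht}\tilde P$, and choose $f_1,\dots,f_c\in P^\circ$ whose reductions form a regular sequence. By (1.4), their Koszul complex is acyclic and $\Lambda^\circ/(f)$ is a lattice in $A=\Lambda/(f)$.

Let $\eta\supset\tilde P$ have height $c$. Then $A_{[\eta]}$ is artinian and flat over $A$, and $(\Lambda/P)_{[\eta]}\ne0$. Hence $P$ is minimal over $(f)$, so it has height $c$. The torsion-free $\Lambda/P$-module $N$ now embeds in some $A^m$. The induced lattice has its reduction inside the Cohen–Macaulay module $(R/(\tilde f))^m$.

(ii) For a generic point $\eta$, the ring $N_{[\eta]}$ is nonzero, artinian and flat over $N$. Its points are those of $N$ with centre $\eta$, and their kernels contract to zero.

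(iii) The module $\tilde L$ embeds in the product of its localizations at the generic points $\eta$. So the spectral radius on $N$ is the maximum of those on the $N_{[\eta]}$.

(iv) Otherwise some $a\in\mathfrak m_R$ is a non-zero-divisor on $\tilde L$, and multiplication by $a$ preserves $v_L$. Since $N$ is a field, this gives $aL=L$, contradicting Nakayama's lemma for $\tilde L$. □

**(1.7)** Let $B$ be finite over $\Lambda_R$, for any noetherian $R$. Applying (iv) and (ii) to quotients of the $B_{[\mathfrak q]}$ shows that every element of $\operatorname{sp}B$ is the centre of a point, and that every prime of $B$ is the kernel of a point. Also, (i) gives $\dim\Lambda_R\le\dim R$ for $R$ complete local.

## 2. The case of a complete local base

### A Jacobian criterion

Let $C$ be a field, or a Cohen ring with maximal ideal $(p)$. Put
$$S=C[[y_1,\dots,y_d]],\qquad A=\Lambda_S[U_1,\dots,U_m].$$
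The *basic derivations* of $A$ are:

- the $\partial/\partial y_i$ and the $\partial/\partial U_j$;
- the $\theta_j:t^\gamma\mapsto n_jt^\gamma$, where $\gamma=\sum n_j\gamma_j$;
- if $C$ has characteristic $p$, the derivations of $C$ acting on coefficients.

**(2.1) Proposition.** *Let $P\subset A$ be a prime of height $c$ with $P\cap C=0$. There are $f_1,\dots,f_c\in P$ and basic derivations $D_1,\dots,D_c$ with $\det(D_if_j)\notin P$.*

*Proof.* Put $P_0=P\cap\Lambda_S$, $N=\Lambda_S/P_0$, $\tilde N=S/\tilde P_0$ and $F=\operatorname{Frac}(A/P)$. Choose among the $U_j$ a transcendence basis $U'$ of $F$ over $\operatorname{Frac}N$, of cardinality $m'$. Choose $z_1,\dots,z_{d'}\in\mathfrak m_S$ lifting a system of parameters of $\tilde N/\mathfrak m_C\tilde N$.

Put $S_1=C[[z]]$ and $A_1=\Lambda_{S_1}[U']$. By (1.3), $N$ is finite over $\Lambda_{S_1}$. So $F$ is finite over the fraction field of the image of $A_1$. We have $c=\operatorname{ht}\tilde P_0+m-m'$ by (1.6), and there are two cases.

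(I) $\dim\tilde N=\dim S_1$. Then $S_1\to\tilde N$ is injective, hence so is $A_1\to F$, and $c=d-d'+m-m'$.

(II) $C$ is a Cohen ring and $\dim\tilde N=d'$. Then the kernel $Q$ of $\Lambda_{S_1}\to N$ is nonzero, and $c=d-d'+m-m'+1$.

**(2.1.1) Characteristic zero.** The basic derivations span an $F$-space of derivations $A\to F$ of dimension $d+m+s$. We must show that the subspace $\mathcal D$ killing $P$ has codimension at least $c$.

Restriction to $A_1$ is injective on $\mathcal D$. By the chain rule it takes values in the span of the $\partial/\partial z_i$, $\partial/\partial U'_j$ and $\theta_j$, which has dimension $d'+m'+s$. This settles case (I). In case (II) it suffices to show that some $\theta_j$ does not preserve $Q$.

Suppose that they all do. The prime $(p)$ is a generic point of the support of $\tilde N$ over $S_1$. Let $x$ be a boundary point of the $\Lambda_{S_1}$-algebra $N$ with this centre. Its kernel on $S_1$ is contained in $(p)$ and does not contain $p$, so it is zero.

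For $f=\sum a_\gamma t^\gamma\in Q$, consider the analytic function $\sum x(a_\gamma t^\gamma)u^\gamma$ on the unit torus over $\Omega$. All its derivatives vanish at $u=1$, so it is zero. Thus every $a_\gamma$ is zero and $Q=0$, a contradiction.

**(2.1.2) Characteristic $p$.** We are in case (I). Fix a $p$-basis of $C$. For a finite subset $\alpha$ of it, let $C_\alpha$ be the field generated over $C^p$ by the remaining elements. Let $A_\alpha\subset A_1$ consist of the polynomials in $U'^p$ over the ring of series with exponents in $p\Gamma$ and coefficients in $C_\alpha[[z^p]]$.

The ring $A_1$ has a $p$-basis over $A_\alpha$ of cardinality $d'+m'+s+|\alpha|$, and $\bigcap A_\alpha=A_1^p$. Let $F_\alpha$ and $F_1$ be the fraction fields. Freeness gives $F_\alpha\cap A_1=A_\alpha$. Writing fractions with denominators in $A_1^p$, we obtain $\bigcap F_\alpha=F_1^p$.

Choose $\alpha$ as in (0.5)(a). The $\partial/\partial y_i$, $\partial/\partial U_j$, $\theta_j$ and the derivations of $C/C_\alpha$ span an $F$-space of dimension $d+m+s+|\alpha|$. They all kill $A_\alpha$. The subspace killing $P$ therefore embeds in $\operatorname{Der}_{F_\alpha}(F)$, which has dimension $d'+m'+s+|\alpha|$. □

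**(2.2) Proposition.** *Let $R$ be complete local.*

(i) *The ring $\Lambda_R$ is quasi-excellent.*

(ii) *Let $R_1$ be of finite type over $R$, and let $R'$ be a complete local ring formally smooth over a local ring of $R_1$. Then $\Lambda_R\otimes_RR_1\to\Lambda_{R'}$ is regular.*

*Proof.* Let $A$ be as above, and let $A'$ be a regular ring over $A$ to which the basic derivations extend. If $C$ is a Cohen ring, assume the same of $A/p\to A'/p$, and assume that $p$ is a non-zero-divisor in $A'$.

Let $P'\subset A'$ lie over $P\subset A$. Apply (2.1) to $A$, or to $A/p$ if $P\cap C\ne0$. It shows that a regular system of parameters of $A_P$ is part of one of $A'_{P'}$. So $A\to A'$ is flat with regular fibres. The same holds after adjoining polynomial variables to both rings, so $A\to A'$ is regular.

Taking $A'=\widehat{A_P}$ shows that $A$ is a G-ring. By (2.1), every $A/P$ has a nonempty regular open set. Since $m$ is arbitrary and $R$ is a quotient of some $S$, this proves (i).

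For (ii), write $R_1=S[U]/J$ and $R'=S'/JS'$ as in (0.2). By (0.2) and (1.4), the argument above applies to $A'=\Lambda_{S'}$. Now divide by $J$. □

### Formally regular points

**(2.3)** Let $R$ be quasi-excellent and let $B$ be of finite type over $\Lambda_R$. A point $x$ of $B$ is *formally regular* if $B_{[c(x)]}$ is regular at the kernel of $x$. Otherwise it is *formally singular*.

**(2.3.1)** *This can be tested at the kernel of any extension $x'$ of $x$ to any $B_{[\mathfrak q]}$.* Indeed, let $R'$ be the completion of $\widehat{R_{\mathfrak q}}$ at $c(x')$. By (2.2), $\Lambda_{R'}$ is regular over both $\Lambda_{\widehat{R_{\mathfrak q}}}$ and $\Lambda_{\widehat{R_{c(x)}}}$.

**(2.3.2)** Suppose that $B$ is an algebra over $\Lambda_R\otimes_RR_1$, with $R_1$ of finite type over $R$, and that $x(R_1)\subset W$. Then $x$ is also a point of the $\Lambda_{R_1}$-algebra $B\otimes_{\Lambda_R\otimes R_1}\Lambda_{R_1}$. *It is formally regular on one algebra if and only if it is so on the other.* This is (2.2)(ii), applied to $\widehat{R_{c(x)}}\otimes_R R_1$ and its completion at the centre of $x$.

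## 3. Limits of singular points

### Detecting singularity at finite level

**(3.1)** Let $R$ be regular and quasi-excellent, and let $x$ be a point of $\Lambda_R$. Put $W_n=W/\varpi^n$. By base change,
$$T_n(x):=H_1(\Lambda^\circ,W,W_n)=H_1(\Lambda^\circ/\varpi^n,W_n,W_n)=H_1(R[\Gamma_+],W,W_n),$$
and similarly for $H_2$.

An element $f$ of $I=\ker(\Lambda^\circ\to W)$ has a conormal class $[f]_n\in T_n(x)$. This class is $\Lambda^\circ$-linear in $f$, vanishes on $I^2$, and depends only on $f$ modulo $\varpi^n$.

Applying (0.4) to the rings $R[\sigma]$ gives $H_2(R[\Gamma_+],W,-)=0$. Hence $\varpi^k:W_n\to W_{n+k}$ induces an injection $T_n\to T_{n+k}$. For $\lambda_i\in W$ this gives
$$\varpi^k\sum\lambda_i[f_i]_{n+k}=0\ \Longrightarrow\ \sum\lambda_i[f_i]_n=0.\tag{3.1.1}$$

**(3.2) Lemma.** *Let $f_1,\dots,f_c\in I$. The following are equivalent.*

(a) *The $f_i$ are linearly dependent in the cotangent space of $\Lambda_{[c(x)]}$ at the kernel of $x$.*

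(b) *For every $n$ there is a unimodular $\lambda\in W^c$ with $\sum\lambda_i[f_i]_n=0$.*

*Proof.* Since $H_1(R,\widehat{R_{c(x)}},-)=0$, the module $T_n(x)$ embeds in its analogue for the completion. So we may assume $R$ complete local. Put $P=\ker x$.

Assume (a). There are $a_i\in\Lambda^\circ$, not all in $P$, with $\sum a_if_i\in I^2$. Write $x(a_i)=\mu\lambda_i$ with $\lambda$ unimodular. Then $\mu\sum\lambda_i[f_i]_n=0$ for all $n$, and (3.1.1) gives (b).

For the converse, we prove that an independent family has the following property:

$(*)$ there is $k$ such that, for all $n$, the relation $\sum\lambda_i[f_i]_n=0$ implies $\varpi^k\lambda_i\in\varpi^nW$ for all $i$.

By Cohen's theorem, $R=S$ or $R=S/(g)$, with $S$ as in §2. In the second case, $g$ together with lifts of the $f_i$ is an independent family for $S$, because $\Lambda_S/g$ is regular. By Jacobi–Zariski, the map from $T_n$ for $S$ to $T_n$ for $R$ has kernel $W[g]_n$. So we may assume $R=S$.

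It is enough to prove $(*)$ for one basis of the cotangent space. Indeed, a multiple of $(f_i)$ by an element outside $P$ is expressed in that basis, modulo $I^2$, by a matrix with a $c\times c$ minor outside $P$.

Take the basis $(u_j)$ provided by (2.1), scaled to lie in $\Lambda^\circ$. If $P\cap C=(p)\neq0$, apply (2.1) to $S/p$ and add $p$ to the basis. A derivation $D:\Lambda^\circ\to W$ gives a linear form on $T_n$ that sends $[f]_n$ to $Df$ and kills $[p]_n$. Cramer's rule then proves the conclusion of $(*)$ for the coefficients of the $u_j$.

It remains to see that $\lambda\mapsto\lambda[p]_n$ is injective on $W_n$ when $p$ belongs to the basis. This map is the composite
$$W_n=H_1(\mathbb Z,\mathbb F_p,W_n)\to H_1(\mathbb Z,W,W_n)\to H_1(S[\Gamma_+],W,W_n).$$
The kernels of the two arrows come from $H_2(\mathbb F_p,W,W_n)$ and $H_1(\mathbb Z,S[\Gamma_+],W_n)$. Both groups vanish by (0.4), since $\mathbb Z\to S[\sigma]$ is regular. □

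**(3.3)** Let $(x_\alpha)$ be a family of points of $\Lambda_R$, with an ultrafilter on the index set. The ultraproduct $W^\natural$ of the $W_\alpha$ is a closed valuation ring. Let $W$ be the completion of its rank one subquotient in which $\varpi$ is a nonzero non-unit. The morphism $\Lambda^\circ\to W^\natural\to W$ defines a point, which we call the *limit* of the $x_\alpha$.

**(3.4) Proposition.** *Let $R$ be regular and quasi-excellent, and let $\mathfrak a\subset\Lambda_R$ be an ideal. A limit $x$ of formally singular points $x_\alpha$ of $\Lambda_R/\mathfrak a$ is formally singular.*

*Proof.* Suppose that $x$ is formally regular. Choose $f_1,\dots,f_c\in\mathfrak a^\circ$ that generate $\mathfrak a$ in the local ring of $\Lambda_{[c(x)]}$ at $x$ and are independent in its cotangent space. By flatness, $a\mathfrak a\subset(f)$ for some $a\in\Lambda^\circ$ with $x(a)\ne0$. For almost all $\alpha$ we have $x_\alpha(a)\ne0$, and then $(f_i)$ satisfies (3.2)(b) at $x_\alpha$. We shall deduce (3.2)(b) at $x$, a contradiction.

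Fix $n$. Choose a cone $\sigma$ and $f_i'\in E=R[\sigma]$ with $f'_i\equiv f_i\pmod{\varpi^n}$. Each $x_\alpha$ gives a morphism
$$E[Z_1,\dots,Z_c]/(f_i'-\varpi^nZ_i)\to W_\alpha.$$
By (0.3), almost all of these factor through a single regular domain $Y=E[X]/J$ of finite type, in which $\varpi\neq0$. Since $f_i'$ vanishes in $Y/\varpi^n$, it has a conormal class
$$\xi_i\in H_1(E/\varpi^n,Y/\varpi^n,Y/\varpi^n)=H_1(E,Y,Y/\varpi^n).$$
For each of the morphisms $Y\to W$, this class maps to $[f_i]_n$ through
$$H_1(E,Y,W_n)\to H_1(E,W,W_n)\to H_1(R[\Gamma_+],W,W_n).$$

The first arrow is injective, because $H_2(Y,W,-)=0$. The kernel of the second comes from
$$H_1(E,R[\Gamma_+],W_n)=\varinjlim_{\sigma'}\ker\big(\Omega_{R[\sigma]/R}\otimes W_n\to\Omega_{R[\sigma']/R}\otimes W_n\big).$$
If $t_j$ are the variables of $R[\sigma]$, the derivations $t_j\partial/\partial t_j$ extend to $R[\sigma']$. Since each $t_j$ divides $\varpi$, this kernel is killed by $\varpi$.

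So for almost all $\alpha$ there is a unimodular $\lambda_\alpha$ with $\varpi\sum\lambda_{\alpha,i}\xi_i=0$ in $J/J^2\otimes_YW_\alpha/\varpi^n$. As $J/J^2$ is finitely presented, this relation passes to the ultraproduct, and then to the limit. We obtain $\varpi\sum\lambda_i[f_i]_n=0$ in $T_n(x)$ with $\lambda$ unimodular. By (3.1.1), $\sum\lambda_i[f_i]_{n-1}=0$. Since $n$ is arbitrary, (3.2)(b) holds at $x$. □

### Spreading out generic regularity

**(3.5) Proposition.** *Let $R$ be quasi-excellent and let $B$ be a domain finite over $\Lambda_R$. Suppose that $B\to B_{[\mathfrak q]}$ is regular. Then there are $a\in R\setminus\mathfrak q$ and $0\ne h\in B$ such that every point $x$ of $B$ with $a\notin c(x)$ and $x(h)\ne0$ is formally regular.*

*Proof.* Suppose not. For each pair $\alpha=(a,h)$ choose a counterexample $x_\alpha$, and take an ultrafilter refining the divisibility order on pairs.

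Let $\Sigma=\{g\in\Lambda^\circ:\tilde g\notin\mathfrak q\}$. An ideal of $\Lambda$ that generates $\Lambda_{[\mathfrak q]}$ meets $\Sigma$, by (1.4). So $\Sigma^{-1}B\to B_{[\mathfrak q]}$ is faithfully flat and regular, and $\Sigma^{-1}B$ is quasi-excellent. Elements of $\Sigma$ become units in $W^\natural$. Hence $\Sigma^{-1}B$ maps to the closed valuation ring $V=W^\natural[1/\varpi]$.

By (0.3), factor $R\to W^\natural$ through a regular ring $R_1$ of finite type. Then factor $\Sigma^{-1}B\otimes_RR_1\to V$ through a regular ring $Y$ of finite type. Write $Y=\Sigma^{-1}Y_0$, with $Y_0$ of finite type over $B\otimes_RR_1$.

Scale generators of $Y_0$ over $\Lambda_R\otimes R_1$ by powers of $\varpi$ so that they map to $W^\natural$. This presents $Y_0$ as a quotient of $\Lambda_R\otimes R_2$, where $R_2=R_1[U]$ is regular and maps to $W^\natural$.

By finite presentation, almost every $x_\alpha$ extends to a point $y_\alpha$ of $Y_0$ with $y_\alpha(R_2)\subset W_\alpha$. By generic flatness, $B\to Y_0$ is flat at almost every $y_\alpha$. These points are therefore formally singular on $Y_0$.

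Apply (2.3.2), and then (3.4) to the quotient $Y_0\otimes\Lambda_{R_2}$ of $\Lambda_{R_2}$. The limit $y$ is formally singular on $Y_0$. Its centre in $R$ is contained in $\mathfrak q$, so by (1.5) and (2.3.1) the ring $Y_{0,[\mathfrak q]}$ is not regular. But this ring is $Y\otimes_{\Sigma^{-1}B}B_{[\mathfrak q]}$, which is regular over the regular ring $Y$. This is a contradiction. □

## 4. Quasi-excellence of Novikov rings

### The residue fields

For a valued ring $H$ we write $H^{\ge\delta}=\{v\ge\delta\}$.

**(4.1) Lemma.** *Let $R$ be complete local with residue field $\kappa$, and let $N$ be a field finite over $\Lambda_R$. All points of $N$ induce the same valuation on $N$. There are $\beta_1,\dots,\beta_l\in N^\times$ and $\varepsilon>0$ such that $\mathfrak m_R$ maps into $N^{\ge\varepsilon}$ and, for every real $\delta$, the elements $t^\gamma\beta_i$ with valuation in $[\delta,\delta+\varepsilon)$ form a $\kappa$-basis of $N^{\ge\delta}/N^{\ge\delta+\varepsilon}$.*

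The last property persists when $\varepsilon$ decreases.

*Proof.* Fix a point $x$, and let $H$ be the closure of $x(N)$. We first construct the $\beta_i$ in $H$.

Let $C\to R$ be a coefficient field or a Cohen ring. By (1.6)(iv) and (1.3), $x$ is centred at $\mathfrak m_R$, and $N$ is finite over $\Lambda_C$ with reduction supported at the closed point of $C$.

If $x(C)$ is a field, then $H$ is finite over the complete field $\Lambda_\kappa$. An orthogonal basis, which exists by (0.5)(b), has the required property.

Otherwise $x$ makes $k=\operatorname{Frac}C$ a complete discretely valued field. Let $\mathcal T\supset\Lambda_C$ be the completion of $k[\Gamma]$ for the Gauss valuation. The map $x|_{\Lambda_C}$ extends to $\mathcal T$, and it is not injective, in view of the support of $N$. So $\mathcal T$ is not a field. Hence $m\,v(p)=\delta_0\in\Gamma$ for some $m\geq1$.

Omit one $\gamma_j$ so that the others generate a group $\Gamma'$ with $v(p)\notin\mathbb Q\Gamma'$. The completion $k'$ of $k[\Gamma']$ is a field of the form $k_{\mathbf r}$, and $\mathcal T$ is the strictly $k'$-affinoid algebra of a circle. Its quotient by a nonzero prime is finite over $k'$. Thus $H$ is finite over $k'$, and has an orthogonal basis $(b_i)$. Every element of $H^{\ge\delta}$ is a convergent $C$-linear combination of elements $p^jt^\gamma b_i$ of valuation at least $\delta$.

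The element $u=p^mt^{-\delta_0}$ has nonzero residue, algebraic over $\kappa$. So $v(\varphi(u))\ge\varepsilon>0$ for some monic $\varphi\in C[X]$ with unit constant term. Modulo $H^{\ge\varepsilon}$, every $u^n$ with $n\in\mathbb Z$ is then a $C$-linear combination of the $u^\nu$ with $0\le\nu<\deg\varphi$. Therefore the finite family $p^ju^\nu b_i$, with $0\le j<m$, has the required spanning property.

Suppose that a member of this family is, up to an element of higher valuation, a combination of $t$-multiples of the others having its own valuation. Then discard it and decrease $\varepsilon$. After finitely many steps we also have independence.

In both cases, successive approximation shows that $H$ is finite over $\Lambda_R$ and that $H^{\ge0}$ lies in a lattice. So the valuation topology is the lattice topology. The submodule $x(N)$ is dense and closed, hence equal to $H$.

Finally, if $v(x(g))>0$ then $g$ is topologically nilpotent, so it has positive valuation at every point. Applying this to the elements $g^{\pm n}t^\gamma$ proves uniqueness. □

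### The main argument

**(4.2) Theorem.** *Let $R$ be quasi-excellent. Then $\Lambda_R$ is quasi-excellent, and $\Lambda_R\to\Lambda_{\widehat{R_{\mathfrak q}}}$ is regular for every prime $\mathfrak q$.*

*Proof.* The second assertion implies the first. Indeed, every prime of $\Lambda_R$ lifts to some $\Lambda_{\widehat{R_{\mathfrak q}}}$, so $\Lambda_R$ is a G-ring by (2.2) and (0.1). Let $B$ be a domain finite over $\Lambda_R$. By (3.5) and the quasi-compactness of $\operatorname{Spec}R$, there is $h\ne0$ such that all points with $x(h)\ne0$ are formally regular. Then $B[1/h]$ is regular, by (1.7) and flatness.

Geometric regularity of fibres can be checked after a finite surjective base change. So, to prove the second assertion, we may assume that $R$ is a normal domain. Each $\widehat{R_{\mathfrak q}}$ is then a complete domain.

Call $\mathfrak q$ *bad* if the assertion fails at $\mathfrak q$. Suppose that bad primes exist, and let $e$ be their least height. There is a domain $B$, finite over $\Lambda_R$, such that for some $\eta_0$ of height $e$ the ring $B_{[\eta_0]}$ has a singular prime lying over $0\subset B$.

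**(4.2.1) A finite set of valuations.** Call a point of $B$ *wild* if it is injective and formally singular. By (3.5), the closure of the set of centres of wild points consists of bad primes. So these centres have height at least $e$, and only finitely many have height $e$.

Let $Q\subset B_{[\mathfrak q]}$ be a singular prime over $0$. Boundary points of $B_{[\mathfrak q]}/Q$ restrict to wild points, by (1.6)(ii) and (2.3.1). By flatness of $R\to\widehat{R_{\mathfrak q}}$, it follows that

$(\dagger)$ every generic point of $\operatorname{sp}(B_{[\mathfrak q]}/Q)$ has height at least $e$.

If $\mathfrak q$ has height $e$, this support is the closed point, so $Q$ is maximal. The same holds for any singular prime contained in $Q$. Hence $Q$ is a generic point of the singular locus, which is closed by (2.2).

There are therefore finitely many pairs $(\eta,Q)$ with $\operatorname{ht}\eta=e$ and $Q\subset B_{[\eta]}$ singular over $0$, and there is at least one. For each pair choose a point $x$ of the field $H_x=B_{[\eta]}/Q$. Let $\mathsf T$ be the set of these points, and put
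$$w(g)=\min_{x\in\mathsf T}v(x(g))\qquad(g\in B).$$
By (4.1), every wild point with centre of height $e$ induces the same valuation on $B$ as some member of $\mathsf T$.

**(4.2.2) If $w(g)\ge0$ and $x\in\mathsf T$, the residue of $x(g)$ is integral over $R$.** Suppose not. Then $v(x(g))=0$. Extend $x$ to $R[X]$ by $X\mapsto x(g)^{-1}$, and let $\mathfrak p$ be its centre there. Non-integrality means that $X$ is not a unit modulo $\mathfrak p$. So $\mathfrak p\subset(\mathfrak q,X)$ for some prime $\mathfrak q$.

Put $R'=\widehat{R_{\mathfrak q}}$. By going down, choose $\mathfrak p'\subset(\mathfrak m_{R'},X)$ minimal among the primes of $R'[X]$ over $\mathfrak p$. Then $\eta'=\mathfrak p'\cap R'$ is minimal among the primes over $c(x)$, so it has height $e$. By (1.5), $x$ extends to a point $x'$ with centre $\mathfrak p'$.

Let $Q$ be the kernel of $x'$ on $B_{[\mathfrak q]}$, and put $N=B_{[\mathfrak q]}/Q$. The prime $Q$ is singular and lies over $0$, and $\eta'\in\operatorname{sp}N$. By $(\dagger)$ and (1.6)(i), all generic points of $\operatorname{sp}N$ have height exactly $e$. So the boundary points of $N$ restrict to wild points with centres of height $e$. By (1.6)(iii), $g$ has nonnegative valuation at every point of $N$.

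On the other hand, $x'$ is a point of $N'=(N\otimes\Lambda_{R'[X]})/(gX-1)$. So the closed set $\operatorname{sp}N'$ contains $(\mathfrak m_{R'},X)$. By (1.7), this prime is the centre of a point $y$ of $N'$. Then $v(y(X))>0$, so $v(y(g))<0$, a contradiction.

**(4.2.3) The graded module of $(B,w)$ is finite over $R[\Gamma]$.** By (4.1), the residue field of $H_x$ is finite over $\kappa(c(x))$, and $w$ takes values in $\frac1m\Gamma$ for some $m$.

Fix $\delta\in\frac1m\Gamma$, and for each $x\in\mathsf T$ choose $\tau_x$ with $\tau_x^m=x(t^{m\delta})$. The residues of the $x(g)/\tau_x$ embed $B^{\ge\delta}/B^{>\delta}$ in a product of finite extensions of the fields $\kappa(c(x))$. They are integral over $R$, by (4.2.2) applied to $g^mt^{-m\delta}$. As $R$ is Nagata, $B^{\ge\delta}/B^{>\delta}$ is a finite $R$-module. There are finitely many $\delta$ modulo $\Gamma$, so the claim follows.

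Choose $g_1,\dots,g_n\in B$ whose leading forms generate the graded module.

**(4.2.4) The set $B^{\ge0}$ lies in a lattice.** Put $H=\prod H_x$, with the minimum valuation $w$. Let $V_\delta$ be the span, over the rings $R_{c(x)}$, of the elements $t^\gamma\beta_i$ of valuation $\delta$ given by (4.1). For small $\varepsilon$, the images of the $V_{\delta'}$ with $\delta\le\delta'<\delta+\varepsilon$ decompose $H^{\ge\delta}/H^{\ge\delta+\varepsilon}$ as a direct sum of $R$-modules. Decrease $\varepsilon$ so that
$$g_j\in V_{w(g_j)}+H^{\ge w(g_j)+\varepsilon}\quad\text{for every }j.$$

An element $g\in B^{\ge\delta}$ has finitely many nonzero components in this direct sum. By (4.2.3), we can cancel the lowest one by subtracting some $\sum a_jt^{\gamma_j'}g_j$, with $a_j\in R$ and $\gamma'_j+w(g_j)=w(g)$. By the choice of $\varepsilon$, this leaves the other components unchanged. After finitely many steps the remainder lies in $B^{\ge\delta+\varepsilon}$.

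Iterating, we find $a_j\in\Lambda_R$ with $v(a_j)\ge\delta-w(g_j)$ and $w(g-\sum a_jg_j)=\infty$. Since the members of $\mathsf T$ are injective, $g=\sum a_jg_j$. This proves the claim.

**(4.2.5) Conclusion.** There are now a lattice $L\subset B$ and an integer $k$ with $\varpi^kB^{\ge0}\subset L\subset B^{\ge0}$. For every $n$, the kernel of
$$L/\varpi^n\to\prod_{x\in\mathsf T}H_x^{\ge0}/\varpi^n$$
is killed by $\varpi^k$.

Tensor over $R$ with the flat algebra $\widehat{R_{\eta_0}}$. The factors with $c(x)=\eta_0$ are unchanged. The others vanish, because they are killed by a power of $c(x)\not\subset\eta_0$. The source becomes $L'/\varpi^n$, where $L'$ is the extended lattice in $B_{[\eta_0]}$.

Since $\bigcap\varpi^nL'=0$, the map $B_{[\eta_0]}\to\prod_{c(x)=\eta_0}H_x$ is injective. So the zero ideal of $B_{[\eta_0]}$ is a finite intersection of maximal ideals, and this ring is a product of fields. It therefore has no singular prime, a contradiction. □

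**(4.3) Corollary.** *If $R$ is quasi-excellent and $R_1$ is of finite type over $R$, then $\Lambda_R\otimes_RR_1\to\Lambda_{R_1}$ is regular.*

*Proof.* By (4.2) and (2.2), the composite to the Novikov ring of any completed local ring of $R_1$ is regular. These rings are flat over $\Lambda_{R_1}$ and cover its spectrum. □

## 5. Excellence of affinoid algebras and analytic local rings

### Descent from the Novikov ring

**(5.1)** Let $R$ be noetherian and let $\mathcal P=R\{T/\mathbf r\}$. Choose $\Gamma$ containing the numbers $\log r_i$. Let $\mathcal P'$ be the ring of series $\sum b_\gamma t^\gamma$ with $b_\gamma\in\mathcal P$ and $\|b_\gamma\|\exp(-\gamma)\to0$. Setting $X_i=t^{\log r_i}T_i$ identifies $\mathcal P'$ with $\Lambda_{R[X]}$.

For a submodule $K\subset\mathcal P^n$, the module $K\mathcal P'$ is closed by (1.3). It is therefore exactly the set of series with coefficients in $K$. It follows that $\mathcal P$ is noetherian. Applying this description to modules of relations shows that $\mathcal P'$ is faithfully flat over $\mathcal P$.

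Dividing in $K\mathcal P'$ by (1.2), and taking the coefficient of $t^0$, shows that elements of $K$ can be expressed in fixed generators with bounded loss of norm. Thus ideals $I\subset\mathcal P$ are closed, and $(\mathcal P/I)\{Y/\boldsymbol\rho\}=\mathcal P\{Y/\boldsymbol\rho\}/I$ is again $R$-affinoid.

From now on, $R$ is quasi-excellent.

**(5.2) Lemma.** *The morphism $\mathcal P\to\mathcal P'$ is regular.*

*Proof.* Let $B$ be a domain finite over $\mathcal P$, and put $B'=B\otimes_{\mathcal P}\mathcal P'$. We must show that $B'\otimes_B\operatorname{Frac}B$ is regular. An element $b\in B'$ has coefficients $b_\gamma\in B$, which determine it by (5.1).

Put $\mathcal P''=\Lambda_{R[X][u^\Gamma]}$ and $B''=B\otimes_{\mathcal P}\mathcal P''$. The morphism $B'\to B''$ is regular by (4.3). Let $J\subset B'$ be either the nilradical or the radical ideal of the singular locus, which is closed by (4.2). Then $JB''$ is the corresponding ideal of $B''$. It is therefore stable under the $B$-automorphism given by $t^\gamma\mapsto u^\gamma t^\gamma$ and $u^\gamma\mapsto u^\gamma$.

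Taking coefficients of $u^\gamma$ shows that $b\in J$ implies $b_\gamma\in J$ for all $\gamma$. So $J\ne0$ implies $J\cap B\ne0$. Applied to the nilradical, this shows that $B'$ is reduced. The ideal of the singular locus is then nonzero, so it contains a nonzero element of $B$. □

**(5.3) Proof of Theorem A for affinoid algebras.** It suffices to treat $\mathcal P$. It is quasi-excellent by (4.2), (5.2) and (0.1).

If $\Gamma$ also contains the $\log\rho_j$, the composite $\mathcal P[Y]\to\mathcal P'[Y]\to\mathcal P\{Y/\boldsymbol\rho\}'$ is regular by (5.2) and (4.3). By faithful flatness, so is $\mathcal P[Y]\to\mathcal P\{Y/\boldsymbol\rho\}$.

For universal catenarity, recall that a local domain is universally catenary if and only if its completion is equidimensional. Moreover, any local ring with equidimensional completion is universally catenary [Mat, 31.6, 31.7].

**(5.3.1)** *If $A\to A'$ is a regular local morphism, then $\widehat A$ is equidimensional if and only if $\widehat{A'}$ is.* Indeed, by (0.2) these completions are $S/J$ and $S'/JS'$, where $S\to S'$ is a faithfully flat morphism of regular local rings. The minimal primes of $J$ and of $JS'$ have the same set of heights. In particular, $A'$ is universally catenary if $A$ is.

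Now let $R$ be excellent. Dividing by a minimal prime, we may assume that it is a domain. Then each completed local ring $S/J$ of $R[X]$ is equidimensional. Since $\Lambda_S$ is regular and flat over $S$, the local rings of $\Lambda_{S/J}$ have equidimensional completions. By (5.2) and (4.2), every local ring of $\mathcal P$ has a regular local morphism to one of these. So $\mathcal P$ is universally catenary by (5.3.1). □

### The local rings

**(5.4)** Let $\mathcal A$ be a quotient of $R\{T_1/r_1,\dots,T_n/r_n\}$, and let $x\in\mathcal M(\mathcal A)$. Let $V$ run through the finite sets of conditions $|f_i|\le\rho_i$ and $|g_j|\ge\sigma_j>0$ that hold strictly at $x$. The ring of functions on the Laurent neighbourhood $V$ is
$$\mathcal A_V=\mathcal A\{Y_i/\rho_i,\ \sigma_jZ_j\}/(Y_i-f_i,\ g_jZ_j-1),$$
and by definition $\mathcal O_x=\varinjlim\mathcal A_V$.

*Proof of Theorem A for $\mathcal O_x$.* The transition morphisms are regular by (5.3). Let $\mathfrak p_V\subset\mathcal A_V$ be the kernel of $x$, and put $O_V=(\mathcal A_V)_{\mathfrak p_V}$.

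Let $a\notin\mathfrak p_V$. Approximate it within $|a(x)|/5$ by a fraction $b/g$, where $b\in\mathcal A$ and $g$ is a monomial in the $g_j$. Add the conditions $|b|\ge|b(x)|/2$ and $|g|\le2|g(x)|$. Then $\|g/b\|\le4/|a(x)|$, so $a$ becomes invertible. Hence $\mathcal O_x=\varinjlim O_V$.

We next bound $\dim O_V$. Put $\mathfrak q=\{a\in R:|a(x)|<1\}$, and let $V$ consist of $m$ conditions. Then $\mathcal A_V$ is a quotient of a ring $\mathcal P$ as in (5.1), in $n+m$ variables. The Gauss extension of $x$ to $\mathcal P'$ has its centre over $\mathfrak q$, so this centre has height at most $\operatorname{ht}\mathfrak q+n+m$. By (1.7) and flatness, the same bound holds for the height of the kernel of $x$ in $\mathcal P$.

Lifts of the $m$ equations form a regular sequence at this prime, by the flatness proved in (5.3). So $\dim O_V\le\operatorname{ht}\mathfrak q+n$.

These dimensions increase with $V$, so they are eventually constant. The closed fibres of the transition morphisms are then regular of dimension zero, that is, fields. By [EGA, $0_{\rm III}$ 10.3.1.3], $\mathcal O_x$ is noetherian and flat over $O_V$. For large $V$, its closed fibre over $O_V$ is a separable field extension.

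So $O_V\to\widehat{\mathcal O_x}$ is formally smooth, and hence regular by (0.2). By (0.4),
$$H_1(\mathcal O_x,\widehat{\mathcal O_x},-)=\varinjlim H_1(O_V,\widehat{\mathcal O_x},-)=0.$$
Thus $\mathcal O_x$ is quasi-excellent. It is regular over $O_V$ by (0.1), and hence over $\mathcal A$. If $R$ is excellent, it is excellent by (5.3.1). □

## 6. An excellent Banach ring whose Tate algebra is not excellent

The example rests on an extension of complete fields $E/D$ that is separable, although an infinite linear relation between differentials holds in $E$. This is the distinction behind the notion of analytic separability in [Du1, §1].

**(6.1) Construction.** Let $K=\mathbb F_p(c_1,c_2,\dots)$, with the $c_n$ indeterminates. Choose $\theta,\omega\in x\mathbb F_p[[x]]$ such that $x,\theta,\omega$ are algebraically independent over $\mathbb F_p$, and hence over $K$. In $E=K((x))((\pi))$, put
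$$c_0=\omega^p,\qquad b_n=c_n-(\pi\theta)^pc_{n+1}\quad(n\ge0).$$

The residues of $x,b_0,b_1,\dots$ are algebraically independent. So $L=\mathbb F_p(x,b_0,b_1,\dots)$ is a trivially valued subfield of $E$, with reduction $\bar L=K(x,c_0)$. Put
$$D=L((\pi))\subset E,\qquad A_0=D\cap K[[x,\pi]],\qquad\mathcal A=A_0[1/\pi].$$
The ring $A_0$ is local and $\pi$-adically complete. Its reduction $A_0/\pi$ is a subring of the discrete valuation ring $\bar L\cap K[[x]]$.

The series $\Phi(T)=\sum b_n(\pi T)^{pn}\in\mathcal A\{T\}$ satisfies
$$\Phi(T)=\omega^p+\pi^p(T-\theta)^pG(T),\qquad G(T)=\sum_{n\ge0}c_{n+1}(\pi T)^{pn}.\tag{6.1.1}$$

**(6.2) Lemma.** *The ring $A_0$ is regular local of dimension two, with completion $K[[x,\pi]]$.*

*Proof.* Let $\theta_m,\omega_m\in\mathbb F_p[x]$ be the truncations modulo $x^m$. By (6.1.1), the element $(\Phi(\theta_m)-\omega_m^p)/x^{pm}$ lies in $A_0$. So $A_0/\pi$ contains $u_m=(c_0-\omega_m^p)/x^{pm}$. It also contains $K$ and $x$.

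A nonzero element of $K[x,c_0]$ of order $j$ in $x$ is divisible by $x^j$ in $K[x,u_m]$ as soon as $pm>j$. The quotient is a unit of $A_0/\pi$. Hence $A_0/\pi=\bar L\cap K[[x]]$, and the lemma follows by completeness. □

So $\mathcal A$ is a principal ideal domain with a multiplicative norm. It is $A_0$-affinoid, so all the rings $\mathcal A\{T/\mathbf r\}$ are noetherian by (5.1).

**(6.3) Lemma.** *The extension $E/D$ is separable.*

*Proof.* Let $\partial_x,\partial_\pi,\partial_n$ be the continuous derivations of $D$ dual to $x,\pi,b_n$. Let $a_1,\dots,a_m\in D$ be $p$-independent.

The common kernels $D_N$ of $\partial_x,\partial_\pi,\partial_0,\dots,\partial_N$ decrease to $D^p$. So the $a_i$ are $p$-independent over some $D_N$. Their Jacobian matrix therefore has rank $m$.

Suppose that $\sum e_i\,da_i=0$ in $\Omega_E$. Put $\epsilon_n=\sum e_i\partial_na_i$, and define $\epsilon_x,\epsilon_\pi$ likewise. Applying the continuous derivation $\partial/\partial c_n$ of $E$, and the chain rule, gives
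$$\epsilon_n=(\pi\theta)^p\epsilon_{n-1}\qquad(n\ge1).$$
All the $\epsilon_n$ lie in the finite-dimensional $D$-space $\sum De_i$. But $\theta$ is transcendental over $D$, since its residue is transcendental over $\bar L$. Hence every $\epsilon_n$ is zero.

The derivations $\partial/\partial x$ and $\partial/\partial\pi$ of $E$ kill the $b_n$, so $\epsilon_x=\epsilon_\pi=0$. It follows that all $e_i$ vanish, and the $a_i$ remain $p$-independent in $E$. □

**(6.4) Lemma.** *The ring $\mathcal A$ is excellent.*

*Proof.* By (0.1), it suffices to show that the faithfully flat morphism $\mathcal A\to K[[x,\pi]][1/\pi]$ is regular. If $P\not\ni\pi$ is a height one prime of $A_0$, then $A_0/P$ is complete. So the closed fibres are trivial.

Let $P'\not\ni\pi$ be a height one prime of $K[[x,\pi]]$. The map $A_0\to K[[x,\pi]]/P'$ is surjective modulo $\pi$, hence surjective. So $P'\cap A_0\ne0$. Consequently every nonzero element of $K[[x,\pi]]$ divides a nonzero element of $A_0$.

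Put $Q=\operatorname{Frac}A_0$ and $Q'=\operatorname{Frac}K[[x,\pi]]$. By the above, the generic fibre is $Q'$, and $Q'\cap D=Q$. It remains to prove that $E/Q$ is separable.

If it is not, take a minimal family $(m_i)$ in $Q$ that is linearly independent over $Q^p$ but not over $E^p$. It satisfies a unique relation $\sum d_i^pm_i=0$ with $d_i\in E$ and $d_1=1$. Now $E$ is separable over $D$ by (6.3), and over $Q'$ because $K[[x,\pi]]$ is excellent. So every $d_i$ lies in $D\cap Q'=Q$, a contradiction. □

**(6.5) End of the proof of Theorem B.** The completion of $\mathcal A\{T\}$ at the maximal ideal $(x,T)$ is $K((\pi))[[x,T]]$. Its prime $(T-\theta)$ lies over $0\subset\mathcal A\{T\}$, because $\theta$ is transcendental over $\bar L$.

The residue of $\Phi$ for the Gauss norm is $c_0$, which is not a $p$-th power in $\bar L(T)$. So the equation $U^p=\Phi$ defines a field extension of $\operatorname{Frac}\mathcal A\{T\}$. By (6.1.1),
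$$U^p-\Phi=(U-\omega)^p-\pi^p(T-\theta)^pG\ \in\ (U-\omega,\,T-\theta)^2.$$
The generic formal fibre therefore becomes singular after this extension. So $\mathcal A\{T\}$ is not a G-ring. □
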